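# The survival probability of Wigner matrices up to the Heisenberg time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the law of the survival probability for Hamiltonians with independent matrix elements, which may be discrete and have unequal variances. The initial state is arbitrary, the energy window is a mesoscopic or macroscopic interval in the bulk, and the time may reach any fixed multiple of the Heisenberg time. We prove that the return amplitudes are asymptotically jointly Gaussian. The survival probability is therefore exponentially distributed, with a universal mean that displays the correlation hole, and its time averages are self-averaging.

&nbsp;

Quantum chaos is usually recognised through the statistics of energy levels. Kunz [1] asked what random matrix theory predicts for the motion itself. He found that the probability of returning to the initial state has a universal distribution, which becomes exponential for a wide energy window. His Hamiltonians have a basis independent law, so their eigenvectors are Haar distributed and independent of the levels. He suggested that dynamics might tell them apart from models lacking this independence. We show that for Wigner matrices it does not.

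Let $H$ be an $N\times N$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) *generalised Wigner matrix*. This means that the $H_{ij}$, $i\le j$, are independent and centred, with

$$\sum_j\mathbb E|H_{ij}|^2=1,\qquad c\le N\,\mathbb E|H_{ij}|^2\le c^{-1},\qquad \mathbb P(\sqrt N|H_{ij}|>x)\le c^{-1}e^{-x^c}.\tag{1}$$

For $\beta=2$, the real and imaginary parts of an off-diagonal element are independent, with comparable variances. Matrices of random signs are included.

The initial state $\varphi$ is any deterministic unit vector, real if $\beta=1$. Write $\lambda_j,\psi_j$ for the ordered eigenvalues and the eigenvectors, and put $y_j=|(\varphi,\psi_j)|^2$ and $\rho(E)=\sqrt{4-E^2}/2\pi$. The window $\Delta$ is an interval of length $w$ inside a fixed compact subset of $(-2,2)$. It contains about $n=N\int_\Delta\rho$ levels. The return amplitude and the *survival probability* are

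$$A(t)=\sum_{\lambda_j\in\Delta}y_je^{it\lambda_j},\qquad R(t)=\left|\frac{A(t)}{A(0)}\right|^2,\tag{2}$$

with $R=0$ if $A(0)=0$. The Heisenberg time at energy $E$ is $2\pi N\rho(E)$. The form factors are $K_2(\tau)=\min(\tau,1)$ and

$$K_1(\tau)=2\tau-\tau\ln(1+2\tau)\quad(\tau\le1),\qquad K_1(\tau)=2-\tau\ln\frac{2\tau+1}{2\tau-1}\quad(\tau\ge1).$$

We put

$$\Gamma(t,t')=\frac Nn\int_\Delta e^{i(t+t')E}\left[\frac2\beta+K_\beta\!\left(\frac{|t'|}{2\pi N\rho(E)}\right)\right]\rho(E)\,dE,\qquad\sigma(t)=\Gamma(t,-t).\tag{3}$$

**Theorem.** *Fix $m\ge1$, $\varepsilon>0$ and $C_0$. There is $c>0$ such that, uniformly in $\varphi$, in $\Delta$ and in times satisfying*

$$N^{1+\varepsilon}n^{-1/2}\le|t_a|\le C_0N,\tag{4}$$

*one has*

$$\mathbb E\prod_{a=1}^m\frac{NA(t_a)}{\sqrt n}=\sum_P\prod_{(a,b)\in P}\Gamma(t_a,t_b)+O(N^{-c}).\tag{5}$$

*The sum runs over the partitions of $\{1,\dots,m\}$ into pairs $a<b$.*

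**Corollary.** *For positive times in the range (4):*

1. *$nR(t)/\sigma(t)$ converges to the exponential law of mean one, with all its moments.*
2. *The values at times $t_a$ with $w|t_a-t_b|\to\infty$ are asymptotically independent.*
3. *If $w(t_1-t_0)\to\infty$, the average of $nR(t)-\sigma(t)$ over $[t_0,t_1]$ tends to zero in mean square.*

The law is thus *universal* and *independent of the initial state*, even if that state sits on a single site. Condition (4) forces $n\ge cN^{2\varepsilon}$, and at the Heisenberg time it asks no more. Its lower end is natural, since below $N/\sqrt n$ the smooth decay $N\int_\Delta e^{itE}\rho$ competes with the fluctuations.

When $\Delta$ shrinks to a point and $\tau$ is the time in Heisenberg units, $\sigma$ tends to $2/\beta+K_\beta(\tau)$. This is the *correlation hole* known for Gaussian ensembles [2,3]. Formula (32) of [1] reads $4-K_1$ instead of $2+K_1$, so the sign of its time dependent part must be reversed. The scale factor in its formula (31) must be read as the number of levels.

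The closest rigorous results known to us stop well before this regime. The spectral form factor of Wigner matrices is obtained in [4] up to times $N^{5/11}$. The central limit theorem for $(\varphi,f(H)\varphi)$ in [5] requires $f$ to vary on a scale above the level spacing. Gaussianity of overlaps is known for finitely many eigenvectors [6], and for $N^{1/2-\varepsilon}$ of them when the entries are smooth [7]. Here up to order $N$ levels and overlaps enter together, and each level must be resolved within one spacing.

We follow the strategy of adding a small Gaussian component and then removing it. Lemma 1 uses the cumulant method of [8]. Lemma 2 adapts the entropy method of [9] to the weights $y_j$. Lemma 3 rests on moment matching [10,11], iterated in the spirit of [12]. Lemma 4 extends the deconvolution idea of [13] from one energy to a whole window. It uses the homogenisation theorem of [14], which was applied to rough linear statistics in [15].

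We now fix notation. An event is *overwhelming* if it fails with probability $O(N^{-D})$ for every $D$. We write $X\prec Y$ if $|X|\le N^{c}Y$ overwhelmingly for every $c>0$. Where we take expectations of such bounds, the variables have polynomially bounded moments. Let $L=\ln N$, let $\gamma_j$ be the quantiles of $\rho$ and $m_{sc}$ its Stieltjes transform. Let $J\subset(-2,2)$ be a compact interval containing a neighbourhood of all windows. Put

$$T(f)=\operatorname{Tr}f(H)-N\!\int\! f\rho,\qquad W(f)=N(\varphi,f(H)\varphi)-N\!\int\! f\rho .$$

Let $G$ be the Gaussian matrix with density proportional to $e^{-\beta N\operatorname{Tr}G^2/4}$. For an independent generalised Wigner matrix $V$, set

$$H_u=e^{-u/2}V+\sqrt{1-e^{-u}}\,G,\qquad s=N^{-\delta},\quad 0<\delta<10^{-3}.$$

Up to a factor $1+O(1/N)$, $H_u$ is a generalised Wigner matrix.

Three known estimates are used. The first two are rigidity [16] and the isotropic law [17]. For deterministic unit vectors $v,v'$, simultaneously in $|z|\le10$ with $\operatorname{Im}z\ge N^{-1+c}$,

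$$\lambda_j-\gamma_j\prec N^{-2/3}\min(j,N+1-j)^{-1/3},\qquad (v,(H-z)^{-1}v')-m_{sc}(v,v')\prec(N\operatorname{Im}z)^{-1/2}.\tag{6}$$

By monotonicity, resolvent entries are $\prec1$ down to $\operatorname{Im}z=1/N$.

The third is [14, Theorem 3.1]. Let $\lambda(u)$ and $\mu(u)$ be Dyson Brownian motions with the same noise, started from the spectra of $V$ and $G$. Then $\lambda(s)$ is distributed as the spectrum of $H_s$, and for $\gamma_k\in J$,

$$\lambda_k(s)-\mu_k(s)=\xi_V(\gamma_k)-\xi_G(\gamma_k)+O_\prec(N^{-2}s^{-1}).\tag{7}$$

Here

$$\xi_V(E)=\frac{c_s}{N\sqrt{4-E^2}}\sum_j\operatorname{Im}\frac{\lambda_j(V)-\gamma_j}{\gamma_j-z_s(E)},\qquad z_s(E)=E\cosh\tfrac s2+i\sqrt{4-E^2}\sinh\tfrac s2,$$

and $c_s=2+O(s)$ is a deterministic normalisation.

We begin with the *Gaussian ensembles*. Use the unfolded variable $x=N\int_0^E\rho$. Let $\mathcal Y(r)=O((1+r^2)^{-1})$ be the limiting two-level cluster function, whose Fourier transform is $1-K_\beta$ [18]. Define

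$$Q(f,f')=\int ff'\,dx-\iint f(x)f'(x')\,\mathcal Y(x-x')\,dx\,dx'.$$

Throughout, the $g_j$ are independent variables with law $\chi^2_\beta/\beta$, of mean $1$ and variance $2/\beta$.

**Lemma 1.** *Let $H=G$, and let $f$ be complex, measurable and supported in a subinterval of $J$ of length $w\ge1/N$. If $\|f\|_\infty\le c/L$, then*

$$\mathbb Ee^{T(f)}=\exp\left[\tfrac12Q(f,f)+O\big(L\|f\|_\infty+NwL^3\|f\|_\infty^3\big)\right].\tag{8}$$

*If $\|f\|_\infty\le1$ and $1\le r\le c\sqrt N$, then*

$$\mathbb P\big(|T(f)|+|W(f)|>r\sqrt{Nw}\big)\le Ce^{-cr/L}.\tag{9}$$

*Proof.* Let $h_k$ be the normalised Hermite functions and $\tilde h_k(E)=(N/2)^{1/4}h_k(\sqrt{N/2}\,E)$. The correlation functions are built [18] from

$$S_2=\frac{\tilde h_N(E)\tilde h_{N-1}(E')-\tilde h_{N-1}(E)\tilde h_N(E')}{E-E'},\qquad S_1=S_2+\tilde h_{N-1}(E)v(E').$$

Here $v'=\frac N2\tilde h_N$, and $v(0)=0$ for even $N$. For odd $N$,

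$$v(0)=(N/2)^{1/4}\,\frac{\frac12-q_N}{I_{N-1}},\qquad I_k=\int_0^\infty h_k,\qquad q_k=\sqrt{k/2}\,I_kI_{k-1}.$$

Integrating $h_k'=\sqrt{k/2}\,h_{k-1}-\sqrt{(k+1)/2}\,h_{k+1}$ gives $q_{k+1}-q_k=I_kh_k(0)$. This vanishes for odd $k$ and equals $2^{-1/2}\binom{2l}{l}(-\frac14)^l$ for $k=2l$. The alternating series sums to $\frac12$, so $q_N=\frac12+O(N^{-1/2})$. Since $I_{N-1}\asymp N^{-1/4}$, we get $v(0)=O(1)$.

Put $E=2\cos\vartheta$ and $\Omega=\pi N\int_E^2\rho-\pi/4$. The Plancherel–Rotach formula [19] states that $\tilde h_N$ and $\tilde h_{N-1}$ equal $(\pi\sin\vartheta)^{-1/2}\cos(\Omega\pm\vartheta/2)+O(1/N)$ within complex distance $2/N$ of $J$. Hence $v=O(1)$ and $v'=O(N)$ on $J$, and

$$S_2=\frac{\sin\frac{\vartheta+\vartheta'}2\,\sin\pi(x-x')-\sin\frac{\vartheta-\vartheta'}2\,\sin(\Omega+\Omega')}{\pi(E-E')\sqrt{\sin\vartheta\sin\vartheta'}}+O\Big(\frac1{1+N|E-E'|}\Big).$$

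Near the diagonal we used the maximum principle, since the error in the numerator is analytic and vanishes at $E=E'$.

Thus $S_\beta-N\rho(E)\frac{\sin\pi(x-x')}{\pi(x-x')}$ consists of an error of the same order and of terms $e^{\pm i\Omega(E)}$ times amplitudes that are bounded together with their $E$ derivatives. Its integral in $E$ over any subinterval of $J$ is therefore $O(L/N)$. Its $E'$ derivative is $O(N)$, by Cauchy's estimate.

The unfolded kernel is $\mathcal K=S:=S_\beta/N\rho(E)$ for $\beta=2$. For $\beta=1$ it is

$$\mathcal K(x,x')=\begin{pmatrix}S(x,x')&-\partial_{x'}S(x,x')\\ \int_{x'}^xS(r,x')\,dr-\frac12\operatorname{sgn}(x-x')&S(x',x)\end{pmatrix}.$$

We have shown that $\mathcal K$ differs from its translation invariant limit by $O(L/N)$. The entries of the limit are $O((1+|x-x'|)^{-1})$, so $\int|\mathcal K|\,dx'\le CL$ over $J$.

The cluster expansion reads

$$\ln\mathbb Ee^{\operatorname{Tr}f}=\sum_{k\ge1}\frac{(-1)^{k-1}}k\int\operatorname{tr}\big[\mathcal K(x_1,x_2)\cdots\mathcal K(x_k,x_1)\big]\prod_i(e^{f(x_i)}-1)\,dx_i,$$

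where $\operatorname{tr}$ is the normalised trace. The $k$th term is at most $Nw(CL\|f\|_\infty)^k$. Inserting the limiting kernel in the first two terms gives (8).

For (9), take $f$ real and apply (8) to $\theta f$, with $\theta=\pm c/(L\sqrt{Nw})$. This bounds $T$. For $G$ we may write $Ny_j=g_j/\bar g$, where $\bar g=N^{-1}\sum g_j$ and the $g_j$ are independent of the levels. Averaging $\exp(\theta\sum g_jf(\lambda_j))$ over the $g_j$ replaces $\theta f$ by $-\frac\beta2\ln(1-2\theta f/\beta)=\theta f+O(\theta^2f^2)$. So (8) bounds $\sum g_jf(\lambda_j)-N\int f\rho$ in the same way. Finally, $\mathbb P(|\bar g-1|>r/\sqrt N)\le2e^{-cr^2}$. ∎

Suppose $Nw\ge N^\varepsilon$. Cauchy's formula applied to (8) shows that the moments of the $T(f_a)/\sqrt{Nw}$, for bounded $f_a$, obey Wick's rule with covariance $Q/Nw$, up to $O(L^3/\sqrt{Nw})$.

Now let $f'=\chi e^{itE}$, with $|\chi|\le1$, $|d\chi/dE|\le C/w'$ and $|t|\le CN$. Then

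$$f'(x+r)=f'(x)e^{itr/N\rho}+O\big(|r|/Nw'+r^2/N\big).$$

Using this for $|r|\le\sqrt N$, and the decay of $\mathcal Y$ beyond, we obtain

$$Q(f,f')=N\int ff'\,K_\beta\Big(\frac{|t|}{2\pi N\rho}\Big)\rho\,dE+O\Big(Nw\Big[N^{-1/2}+\frac L{Nw'}\Big]\Big).\tag{10}$$

Next we show that a small Gaussian component makes the weights $y_j$ *Porter–Thomas distributed across the whole spectrum*. We must allow a perturbation. Call a deterministic Hermitian matrix $B$ *admissible* if it has a bounded number of nonzero entries and

$$\|B\|\le N^{-c},\qquad|(\varphi,B\varphi)|+\|B\varphi\|^2\le CN^{-1/2+2\delta}.$$

**Lemma 2.** *(a) If $B$ is admissible and $\mathcal A$ is an event defined by $(\lambda_j,y_j)_{j\le N}$, then for every $D$*

$$\mathbb P(H_s+B\in\mathcal A)\le e^{2N^{25\delta}}\,\mathbb P(G\in\mathcal A)+O(N^{-D}).$$

*In particular, by (9), $H_s+B$ satisfies*

$$|T(f)|+|W(f)|\prec N^{26\delta}\sqrt{Nw}\qquad\text{for }f\text{ as in Lemma 1 with }\|f\|_\infty\le1.\tag{11}$$

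*(b) Divide the indices into $O(N^{90\delta})$ consecutive blocks $b$ of size $\asymp N^{1-90\delta}$. The variables $g_j$ can be coupled to $H_s$, independently of its levels, so that outside an event of probability $O(N^{-2\delta})$*

$$Ny_j=g_j(1+\varrho_b)\quad(j\in b),\qquad\varrho_b\prec N^{-1/3}.$$

*Proof.* **First step: rough bounds.** For $u\in[s/4,s]$, the matrix $H_u+e^{(s-u)/2}B$ satisfies

$$N\sum_j(\lambda_j-\gamma_j)^2\prec1,\qquad\max_k\Big|\sum_{j\le k}y_j-\frac kN\Big|\prec N^{-1/2+2\delta}.\tag{12}$$

To see this, absorb the factor $e^{(s-u)/2}$ into $B$. Compress the resolvent of $H_u$ to the span of $\varphi$ and the coordinates on which $B$ acts, and call the result $\hat{\mathcal G}$. The perturbed compression is $(1+\hat{\mathcal G}B)^{-1}\hat{\mathcal G}$. By (6) and admissibility, its $\varphi\varphi$ entry is

$$m_{sc}+O_\prec\big((N\operatorname{Im}z)^{-1/2}+N^{-1/2+2\delta}\big).$$

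Stieltjes inversion at height $N^{-1/2}$ shows that the distribution functions of $\sum y_j\delta_{\lambda_j}$ and $\rho$ differ by $\prec N^{-1/2+2\delta}$.

For real $|E|\ge2+N^{-1/2}$, rigidity and (6) at $E+iN^{-1/2}$ give $\hat{\mathcal G}(E)=O(1)$. Thus $1+\hat{\mathcal G}B$ is invertible, and $B$ creates no eigenvalue there. Interlacing and (6) locate the other eigenvalues. This proves (12).

**Second step: an entropy inequality.** Give matrices the norm $|X|^2=\frac{\beta N}2\operatorname{Tr}X^2$, for which the law $\mathbb P_G$ of $G$ is standard Gaussian. Let $p$ be a probability density with respect to $\mathbb P_G$, invariant under the rotations fixing $\varphi$. Put

$$\operatorname{Ent}p=\mathbb E_p\ln p,\qquad\mathcal I(p)=\mathbb E_p|\nabla\ln p|^2.$$

Divide the indices into consecutive blocks of size between $\eta N$ and $2\eta N$. Put $Y_b=\sum_{j\in b}y_j$ and

$$\mathcal D=1+N\sum_j(\lambda_j-\gamma_j)^2+N\sum_b(Y_b-|b|/N)^2.$$

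We claim that

$$\operatorname{Ent}p\le C\eta^{1/3}\mathcal I(p)+C\eta^{-7/3}(\mathbb E_p\mathcal D+\mathbb E_G\mathcal D).\tag{13}$$

We use two classical facts [20]. On a sphere of dimension $d$, $\operatorname{Ent}\le C\mathcal I/d$, and this inequality tensorises. On a sphere or in Gaussian space, $\operatorname{Ent}\le\mathsf W\sqrt{\mathcal I}$, where $\mathsf W$ is the quadratic transport distance to equilibrium (the HWI inequality).

The density $p$ is a function of $\lambda$ and of $\zeta=((\psi_j,\varphi))_j$, where the eigenvectors carry random phases. Under $\mathbb P_G$, $\zeta$ is uniform on the unit sphere and independent of $\lambda$. Write its blocks as $\sqrt{Y_b}\,\omega_b$, with $|\omega_b|=1$. The entropy is the sum of the contributions of $\lambda$, of $Y$ given $\lambda$, and of $\omega$ given $(\lambda,Y)$.

For the first contribution, average $p$ over all rotations, which does not increase $\mathcal I$. Couple the result to $G$ with the same eigenvectors. The HWI inequality gives the bound $C\sqrt{(\mathbb E_p\mathcal D+\mathbb E_G\mathcal D)\,\mathcal I(p)}$.

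For the other two, note that rotating $\zeta$ with a generator $X$ amounts to moving $H$ with velocity $[H,X]$, written in the eigenbasis. Generators in different blocks give orthogonal velocities. If $\Lambda$ is the largest energy width of a block, it follows that

$$|\nabla_\zeta p|^2\le CN\|H\|^2|\nabla p|^2,\qquad\sum_b|\nabla_{\omega_b}p|^2\le CN\Lambda^2|\nabla p|^2.$$

Let $i(\lambda)=\mathbb E_p[|\nabla\ln p|^2\mid\lambda]$. Call $\lambda$ *good* if $\max_j|\lambda_j-\gamma_j|\le\eta^{2/3}$, so that $\Lambda\le C\eta^{2/3}$. For good $\lambda$, the inequality on spheres gives

$$\mathbb E_p[\operatorname{Ent}(\omega\mid\lambda,Y)\mid\lambda]\le C\eta^{1/3}i(\lambda).\tag{14}$$

Still for good $\lambda$, average the conditional density of $\zeta$ over the rotations of each block. Couple it to the uniform law with equal directions $\omega_b$ and independent masses. We have $(\sqrt{Y_b}-\sqrt{|b|/N})^2\le(Y_b-|b|/N)^2/\eta$, and $\sum_b\operatorname{Var}Y_b\le C/N$ for the uniform law. Hence $N\mathsf W^2\le C\eta^{-1}\mathbb E_p[\mathcal D\mid\lambda]$, and HWI bounds the contribution of $Y$.

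If $\lambda$ is not good, apply HWI to the whole conditional law of $\zeta$, with $\mathsf W\le\pi$ and $N\|H\|^2\le C\eta^{-4/3}\mathcal D$. In both cases the bound is $C\eta^{-1}\sqrt{\mathbb E_p[\mathcal D\mid\lambda]\,i(\lambda)}$. Integrating over $\lambda$ and using $2ab\le a^2+b^2$ proves (13).

**Third step: the flow.** The matrices in (12) follow the Ornstein–Uhlenbeck flow. Let $p_u$ be their density, averaged over the rotations fixing $\varphi$. This averaging commutes with the flow and preserves the law of $(\lambda,y)$. We may condition on the overwhelming event that the initial matrix has norm at most $3$. Then $p_u$ is a Schwartz function and $\operatorname{Ent}p_{s/4}\le N^3$.

Take $\eta=N^{-6\delta}$ and $M=N^{25\delta}$, and define

$$\Psi(p)=\big(p\ln(pe^{-M})-p+e^M\big)1_{p>e^M},\qquad q=(\sqrt{p_u}-e^{M/2})_+ .$$

All integrals in this step are with respect to $\mathbb P_G$. Differentiation gives

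$$\frac d{du}\int\Psi(p_u)=-2\int|\nabla q|^2.$$

By (12), $\mathcal D\prec N^{10\delta}$ under $p_u$. Since $q^2\le p_u$, inequality (13) applied to $q^2/\int q^2$ yields

$$\operatorname{Ent}(q^2):=\int q^2\ln\frac{q^2}{\int q^2}\le CN^{-2\delta}\int|\nabla q|^2+\frac M2\int q^2+N^{-D}.$$

The support of $q$ has measure at most $e^{-M}$. By Jensen's inequality, $\operatorname{Ent}(q^2)\ge M\int q^2$, so the middle term can be absorbed.

Distinguishing $p_u\le4e^M$ from $p_u>4e^M$, one finds $\Psi(p_u)\le Cq^2(1+\ln_+q^2)$. As $\int q^2\le1$, this gives $\int\Psi(p_u)\le C\operatorname{Ent}(q^2)+Ce^{-M}$. Therefore

$$\frac d{du}\int\Psi(p_u)\le-cN^{2\delta}\int\Psi(p_u)+O(N^{-D}).$$

Since $sN^{2\delta}=N^\delta$, we get $\int\Psi(p_u)=O(N^{-D})$ for $u\in[s/2,s]$. Part (a) follows because $p\le e^{M+2}+\Psi(p)$.

We also obtain $\operatorname{Ent}p_{s/2}\le M+2$. The entropy decreases at rate $\mathcal I/2$ and $\mathcal I$ is nonincreasing, so $\mathcal I(p_s)\le CN^{26\delta}$. Now use (14) with $\eta=N^{-90\delta}$, and Pinsker's inequality. Up to $O(N^{-2\delta})$ in total variation, the $\omega_b$ are independent, uniform and independent of $(\lambda,Y)$. This means $y_j=Y_bg_j/\sum_{i\in b}g_i$. The bound on $\varrho_b$ follows from (12) and the concentration of $\sum_{i\in b}g_i$. ∎

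We now *remove the Gaussian component*. For $w\ge1/N$, let $\mathcal F_w$ consist of the functions supported in a subinterval of $J$ of length $w$ with $\|f^{(k)}\|_\infty\le C_kN^k$ for all $k$. Put $Z(f)=W(f)/\sqrt{Nw}$.

Let $H'=H_s/\kappa$, where $\kappa=1+O(1/N)$ normalises the sums of the variances. Let $e$ label the independent real coordinates of a matrix. We can choose $V$ so that the coordinates of $\sqrt NH'$ and $\sqrt NH$ have the same first three moments, while each higher moment differs by $O(s)$.

Indeed, matching the variances determines those of $V$, and they satisfy (1). Give the standardised coordinate $V_e$ the standardised law of $H_e$ with probability $1-s$, and a standardised two-point law with probability $s$. The third moment of the mixture needs a correction of order $s$. It is supplied by a two-point law with bounded support.

The factor $\kappa$ is harmless, because $W(f;H')=W(f(\cdot/\kappa);H_s)+O(w)$.

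**Lemma 3.** *For every generalised Wigner matrix and $f\in\mathcal F_w$, one has $Z(f)\prec1$. If $F=\prod_{a=1}^mZ(f_a)$ with $f_a\in\mathcal F_w$, then*

$$\mathbb EF(H)=\mathbb EF(H')+O(N^{-\delta/2}).$$

*Proof.* The main point is to bound the derivatives of $Z$ by values of $Z$ itself at perturbed matrices. Let $X_e$ be the elementary Hermitian matrix of the coordinate $e$, located at $(i,j)$. For $0<\alpha\le\delta$, define $\ell_e$ by

$$\ell_e^{-1}=N^{\alpha/8}+N^{1/2-\alpha}|\varphi_i\varphi_j|+N^{1/4-\alpha}(|\varphi_i|+|\varphi_j|).$$

Since $\varphi$ is normalised,

$$N^{-1/2}\ell_e^{-1}\le4N^{-\alpha},\qquad\sum_e(N^{-1/2}\ell_e^{-1})^4\le CN^{\alpha/2}.\tag{15}$$

Let $\mathcal B_r$ be the set of sums of $r$ terms $\theta X_e$ with $|\theta|\le\ell_e$. These matrices are admissible. Let $H^k$ be the hybrids obtained by replacing the coordinates of $H'$ by those of $H$, one at a time. They satisfy (1) uniformly. Put

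$$\mathfrak m_r=1+\sup_{k,\,a,\,B\in\mathcal B_r}\mathbb E|Z(f_a;H^k+B)|^m.$$

Fix $k$, $B\in\mathcal B_r$ and a coordinate $e$, whose value in $H^k$ is $x$. Let $Z(\theta)$ denote $Z(f_a;H^k+B+(\theta-x)X_e)$. Work on the overwhelming event where $|x|\le\ell_e/2$ and the entries of $(H^k-z)^{-1}$ between $\varphi$ and the coordinate vectors are at most $N^{\alpha/16}$ for $|\operatorname{Im}z|=1/N$.

A Neumann series gives the same resolvent bound, up to a factor $2$, after the perturbation, for all $|\theta-x|\le\ell_e$. By monotonicity the entries are then $O(N^{\alpha/16}/N|\operatorname{Im}z|)$ for $|\operatorname{Im}z|\le1/N$. We use the Helffer–Sjöstrand formula, with an almost analytic extension of high order cut off at $|\operatorname{Im}z|=1/N$. It gives

$$|Z^{(l)}(\theta)|\le C_lN^{1/2+(l+1)\alpha/16}.$$

As $\ell_e\le N^{-\alpha/8}$, there are arbitrarily large fixed $l_1$ with $\ell_e^{l_1}|Z^{(l_1)}|\le1$. Lagrange interpolation then yields, for $l<l_1$,

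$$\sup_{|\theta-x|\le\ell_e}\ell_e^l|Z^{(l)}(\theta)|\le C\Big(1+\max_{0\le i<l_1}|Z(x+i\ell_e/l_1)|\Big).$$

The values on the right correspond to perturbations in $\mathcal B_{r+1}$. Off our event, all derivatives are bounded by powers of $N$. Leibniz's rule and Hölder's inequality give, for every fixed $l$,

$$\mathbb E\sup_{|\theta|\le\ell_e/2}|\partial_\theta^lF|\le C\ell_e^{-l}\mathfrak m_{r+1}.$$

The supremum does not depend on $x$. Expand $F$ at $\theta=0$ to an order $l_0>4/\alpha$, for each of the two laws of the coordinate. Terms of order at most three cancel, and the higher ones carry a factor $s$. By (15), the remainders add up to $O(N^{2-l_0\alpha}\mathfrak m_{r+1})$. Summing over the replacements, we find

$$|\mathbb EF(H^k+B)-\mathbb EF(H'+B)|\le CsN^{\alpha/2}\mathfrak m_{r+1}\qquad(B\in\mathcal B_r).\tag{16}$$

First take $\alpha=\delta$, $m$ even and $F=|Z(f)|^m$. By (11) and (16),

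$$\mathfrak m_r\le CN^{27m\delta}+CN^{-\delta/2}\mathfrak m_{r+1}.$$

Since $\mathfrak m_r\le(CN)^m$ trivially, finitely many iterations give $\mathfrak m_1\le CN^{27m\delta}$. The matrix $H$ is itself a hybrid and $\delta$ is arbitrary, so $Z(f)\prec1$.

More precisely, every generalised Wigner matrix satisfies $\mathbb E|Z(f;H+B)|^m\le CN^{27m\alpha}$ for all small $\alpha$ and all $B$ in the corresponding $\mathcal B_1$. By Hölder's inequality this extends to odd $m$. Now fix $\delta$ and apply this bound to each hybrid, with $\alpha$ much smaller than $\delta/m$. Then (16) with $r=0$ proves the second assertion. ∎

It remains to treat the *levels* of $H_s$. Let $w'=wN^{-\delta}$. Let $0\le\chi\le1$ be supported in $\Delta$, equal to one at distance $w'$ from its ends, with $|\chi^{(k)}|\le C_kw'^{-k}$. Put $f_a=\chi e^{it_aE}$, with $t_a$ as in (4). One integration by parts gives

$$N\!\int\! f_a\rho=O(N/|t_a|)=O(N^{-\varepsilon}\sqrt n).\tag{17}$$

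The same holds for the integral over any subinterval. From now on, the constant $C$ in a factor $N^{C\delta}$ does not depend on $\delta$.

**Lemma 4.** *If $\delta$ is small enough, then*

$$n^{-m/2}\,\mathbb E\prod_{a=1}^mT(f_a;H_s)=\sum_P\prod_{(a,b)\in P}\frac Nn\int f_af_b\,K_\beta\Big(\frac{|t_b|}{2\pi N\rho}\Big)\rho\,dE+O(N^{C\delta-\varepsilon/2}).$$

*Proof.* Run a third Dyson motion $\mu'$ with the same noise, starting from an independent Gaussian matrix $G'$. Put $\nu_k=\mu_k'(s)-\xi_{G'}(\gamma_k)$. The vector $\nu$ is independent of $V$ and $G$. Applying (7) to $(V,G')$ and to $(V,G)$ gives, up to $O_\prec(N^{-2}s^{-1})$,

$$\lambda_k(s)=\nu_k+\xi_V(\gamma_k),\qquad\mu_k(s)=\nu_k+\xi_G(\gamma_k).$$

By rigidity,

$$\sum_kf_a(\lambda_k(s))=\sum_k\chi(\gamma_k)e^{it_a(\nu_k+\xi_V(\gamma_k))}+O_\prec(s^{-1}),$$

and likewise for $\mu(s)$. Define

$$\Phi_V(E_1,\dots,E_m)=\mathbb E\,e^{i\sum_at_a\xi_V(E_a)},$$

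define $\Phi_G$ in the same way, and introduce the linear functional

$$\mathcal M(\Theta)=n^{-m/2}\sum_{k_1,\dots,k_m}\Theta(\gamma_{k_1},\dots,\gamma_{k_m})\,\mathbb E\prod_a\chi(\gamma_{k_a})e^{it_a\nu_{k_a}}.$$

By (11) and (17), the moment we want is $\mathcal M(\Phi_V)+O(N^{C\delta-\varepsilon})$.

Next take a plane wave $\Theta=e^{i\sum v_aE_a}$ with $|v_a|\le N^{C\delta}$. Up to the same error, $\mathcal M(\Phi_G\Theta)$ is the corresponding moment of the Gaussian ensemble at the times $t_a+v_a$. Since $K_\beta$ is Lipschitz, Lemma 1 and (10) give

$$\mathcal M(\Phi_G\Theta)=\sum_P\int\Theta\,d\pi_P+O(N^{C\delta-\varepsilon/2}).\tag{18}$$

Here $\pi_P$ is the product, over $(a,b)\in P$, of the complex measures $\frac Nnf_af_bK_\beta(|t_b|/2\pi N\rho)\rho\,dE$ placed on the diagonals $E_a=E_b$.

We want to take $\Theta=\Phi_V/\Phi_G$, so we need the lower bound

$$|\Phi_G|\ge N^{-C\delta}\quad\text{on }J^m.\tag{19}$$

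Put $z_a=z_s(E_a)$ and $f_*(x)=\sum_ac_a\operatorname{Im}\ln(x-z_a)$, where $c_a=c_st_a/(N\sqrt{4-E_a^2})$ is bounded. With $\mu_j$ the eigenvalues of $G$, rigidity gives

$$\sum_at_a\xi_G(E_a)=\sum_jf_*'(\gamma_j)(\mu_j-\gamma_j)=T(f_*)+\text{const}+O_\prec(N^{-1}s^{-2}).$$

Moreover, $T(f_*)=\sum_ac_a\int_0^\infty\operatorname{Re}d(z_a+iy)\,dy$, where $d(z)=T((\cdot-z)^{-1})$.

Let $X=e^{i\theta T(f_*)}$ with $0\le\theta\le1$. Integration by parts in the Gaussian eigenvalue density gives the exact identity

$$(z+2m_{sc})\,\mathbb E[d(z)X]=\frac1N\,\mathbb E\Big[X\Big(-d(z)^2-\sum_j\frac{2/\beta-1}{(\mu_j-z)^2}+\frac{2i\theta}\beta\sum_j\frac{f_*'(\mu_j)}{\mu_j-z}\Big)\Big].$$

Use it on the vertical rays above the $z_a$ and on their conjugates. By rigidity, we may drop $d^2/N$ and replace the sums by integrals against $\rho$, at a cost $O(N^{-2/3}/|\operatorname{Im}z|)$. Since $\int|f_*'|\le C$, the right side is at most $C(|\mathbb EX|+N^{-2/3})/|\operatorname{Im}z|$. Also $|z+2m_{sc}|\ge c(1+|\operatorname{Im}z|)$ and $|\operatorname{Im}z|\ge cs$. Integrating along the rays gives

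$$|\partial_\theta\mathbb EX|\le C\ln(1/s)\,|\mathbb EX|+N^{-1/2}.$$

Hence $|\mathbb EX|\ge s^C-N^{-1/2}$ at $\theta=1$, which proves (19) for small $\delta$.

Rigidity gives $\partial^k\xi\prec N^{-1}s^{-k-1}$. With (19), the derivatives of order $k$ of $\Theta=\Phi_V/\Phi_G$ are therefore $O(N^{C\delta(k+1)})$. Multiply $\Theta$ by a fixed cutoff equal to one on $\Delta^m$ and expand it in a Fourier series. The coefficients have $\ell^1$ norm at most $N^{C\delta}$, and the frequencies above $N^{C\delta}$ contribute $O(N^{-D})$. So (18) holds for this $\Theta$, with a larger $C$.

Finally, we replace $\Theta$ by $1$ in each $\int\Theta\,d\pi_P$. If $|t_a+t_b|\le N^{1-\varepsilon/2}$ for every pair of $P$, then $\Phi_V$ and $\Phi_G$ both equal $1+O(N^{C\delta-\varepsilon/2})$ on the support of $\pi_P$. Otherwise, integrate by parts in the energy of a pair violating this condition. Both $\int\Theta\,d\pi_P$ and $\int d\pi_P$ are then $O(N^{C\delta+\varepsilon/2}/n)=O(N^{C\delta-\varepsilon})$. ∎

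*Proof of the Theorem.* Choose $\delta$ so small that the errors $N^{C\delta-\varepsilon/2}$ are $O(N^{-\varepsilon/4})$ for moments of order up to $2m$. For $H_s$, put

$$U_a=\sum_j(g_j-1)f_a(\lambda_j).$$

By Lemma 2(b), outside an event of probability $O(N^{-2\delta})$,

$$W(f_a)=T(f_a)+U_a+\sum_b\varrho_b\sum_{j\in b}g_jf_a(\lambda_j).$$

Rigidity allows us to replace a block of indices by an energy interval, with an error $\prec1$. By (11), (17) and concentration in the $g_j$, each inner sum is $\prec N^{26\delta}\sqrt n$. The last term is therefore $\prec N^{-1/3+116\delta}\sqrt n\le N^{-1/5}\sqrt n$.

Given the levels, the $U_a$ are centred sums of independent variables. Their joint cumulants of order at least three are $\prec n$. By (11), their covariance is

$$\frac2\beta\operatorname{Tr}f_af_b=\frac{2N}\beta\int f_af_b\,\rho+O_\prec(N^{26\delta}\sqrt n).$$

The leading term is deterministic. Together with Lemma 4, this shows that the $(T(f_a)+U_a)/\sqrt n$ obey Wick's rule up to order $2m$. The covariance is (3) with $\chi^2$ inserted, which equals $\Gamma+O(N^{-\delta})$.

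The exceptional event contributes $O(N^{-\delta/2})$ to a moment of order $m$. This follows from the Cauchy–Schwarz inequality, the moments of order $2m$ just computed, and the bound $W\prec\sqrt n$ of Lemma 3. So (5) holds for the $W(f_a;H_s)/\sqrt n$, and hence for $H'$. Lemma 3 transfers it to $H$.

To restore the sharp window, write $(1_\Delta-\chi)e^{it_aE}$ as the sum of two functions in $\mathcal F_{w'}$ and a bounded function supported within $1/N$ of the ends of $\Delta$. By Lemma 3, the first two contribute $\prec\sqrt{Nw'}\le CN^{-\delta/2}\sqrt n$ to $W$. By (6), the third contributes $\prec1$. Using (17) for $1_\Delta e^{it_aE}$ as well, we get

$$NA(t_a)=W(f_a)+O_\prec(N^{-\delta/2}\sqrt n).$$

This proves (5). ∎

*Proof of the Corollary.* The same decomposition at $t=0$ gives $NA(0)=n+O_\prec(\sqrt n)$. Since $0\le R\le1$, we may replace $nR(t)$ by $N^2A(t)A(-t)/n$ in all moments.

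Integration by parts gives $\Gamma(t,t')=O(1/w|t+t'|)$, and $w|t|\to\infty$ by (4). Thus only pairings of $t$ with $-t$ survive, and $\mathbb E(nR)^k=k!\,\sigma^k+o(1)$. The moments factorise over well separated times. This proves the first two statements.

Uniformly in $t$ and $t'$,

$$\operatorname{Cov}(nR(t),nR(t'))=|\Gamma(t,-t')|^2+o(1).$$

Integrating over both times proves the third. ∎

The law found in [1] for a window with a *fixed* mean number of levels extends as well. Fix a bulk energy $E_0$, put $x_j=N\rho(E_0)(\lambda_j-E_0)$, and let $f_0$ be smooth with compact support. By Lemmas 2(b) and 3, the moments of $\sum Ny_jf_0(x_j)$ for $H$ agree up to $o(1)$ with those of $\sum g_jf_0(x_j)$ for $H'$.

The correlation functions of the $x_j$ converge to those of the sine process [13]. So these moments converge to those of the sine process with independent weights $g_j$. The limit has a finite Laplace transform near zero and is determined by its moments. The random measure $\sum Ny_j\delta_{x_j}$ therefore converges in law, and by [13] so does the probability of an empty window. Normalised weights $g_j$ have the Dirichlet distribution. Conditioned on a nonempty window, $R$ thus has the limit law given by formulas (13)–(14) of [1].

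We have not treated windows that reach the spectral edge, windows growing more slowly than every power of $N$, times $t\gg N$, or the symplectic class. In the range covered here, the survival probability does not distinguish Wigner matrices from Gaussian ones. A model in which it detects correlations between levels and eigenvectors must be sought outside the class (1).
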